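\documentclass{article}

\usepackage[a4paper,top=2cm,bottom=2cm,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\vol}{\mathrm{Vol}}
\newcommand{\inj}{\mathrm{Inj}}

\title{A short proof of the sharp lower bound\\ on the small eigenvalues of surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $S$ be a compact hyperbolic surface of genus $g$, and let $I(S)$ be the average over $S$ of $(\inj(x)\wedge 1)^{-2}$, where $\inj$ denotes the injectivity radius. Gross, Lachman and Nachmias proved that the Laplace eigenvalues of $S$ obey
\[
  \lambda_k\geq \frac{ck^2}{I(S)g^2}\,,\qquad 1\leq k\leq 2g-3\,,
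\]
with a universal $c>0$. We give a short proof of their theorem, with $c=1/3000$, from the maximum principle and the coarea formula. The argument applies to the whole spectrum, so their estimate on the trace of the heat kernel follows by a single integration.
\end{abstract}

\section{Introduction}

Let $S$ be a compact connected hyperbolic surface of genus $g\geq 2$, so that $\vol(S)=4\pi(g-1)$, and let $0=\lambda_0<\lambda_1\leq\lambda_2\leq\ldots$ be the eigenvalues of $-\Delta$. Pinching closed geodesics can bring $\lambda_{2g-3}$ arbitrarily close to zero \cite[Chapter 8]{Bus}, whereas $\lambda_{2g-2}$ always exceeds $1/4$ \cite{OR}. Gross, Lachman and Nachmias \cite{GLN} found that the effect of pinching is controlled by the single number
\[
  I(S)=\frac{1}{\vol(S)}\int_S\frac{dx}{\inj(x)^2\wedge 1}\;\geq 1\,,
\]
where $\inj(x)$ is the injectivity radius at $x$. We give a short proof of their main result, \cite[Theorem 1]{GLN}, in the following explicit form.

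\begin{theorem}\label{thm:eigen}
For every compact hyperbolic surface $S$ of genus $g\geq2$ and every $k\geq 1$,
\begin{equation}\label{eq:allk}
  \lambda_k\geq\frac{k^2}{\big(k+4\vol(S)\sqrt{I(S)}\big)^2}\,.
\end{equation}
In particular, for $k\in\{1,\ldots,2g-3\}$,
\begin{equation}\label{eq:main}
  \lambda_k\geq\frac{k^2}{3000\,I(S)\,g^2}\,.
\end{equation}
\end{theorem}

The same argument gives their bound on the heat kernel $p_t(x,y)$ of $S$, \cite[Theorem 2]{GLN}, together with an extension to small times.

\begin{theorem}\label{thm:heat}
For every compact hyperbolic surface $S$ and every $t>0$,
\[
  \frac{1}{\vol(S)}\int_S\Big|p_t(x,x)-\frac{1}{\vol(S)}\Big|\,dx\leq 8\sqrt{\frac{I(S)}{t}}+\frac{12}{t}\,.
\]
For $t\geq1$ the right-hand side is at most $20\sqrt{I(S)/t}$.
\end{theorem}

For the sharpness of \eqref{eq:main}, up to the value of the constant, see \cite[Section 6]{GLN}.

\subsection{Related work}

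Schoen, Wolpert and Yau \cite{SWY} bounded $\lambda_k$ from below by the length of a shortest system of geodesics cutting $S$ into $k+1$ pieces, times a constant depending on $g$. The optimal order $g^{-2}$ of this constant was found by Wu and Xue \cite{WX} for $k=1$ and by He and Wu \cite{HW} for $k=2$. For surfaces with injectivity radius bounded below, Dubashinskiy \cite{Dub} obtained the order $k^2/g^2$ by subdividing a triangulation and applying Cheeger's inequality to each piece.

The only earlier proof of \eqref{eq:main} that we know of is the one in \cite{GLN}, where the constant is unspecified. It uses the collar lemma to build a conformal metric of bounded geometry, and estimates in that metric the extremal length between two small discs. This is combined with a gradient bound for the spectral kernel, a covering by weighted balls and a dyadic decomposition of $S$. The heat kernel bound further requires the Otal--Rosas theorem, the Li--Yau estimate and a count of deck transformations. None of these steps is needed here; in particular, we neither use nor reprove the extremal length estimate.

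Several of our ingredients are borrowed. Our test function is a normalized spectral kernel, as in \cite{GLN}, who follow Lyons and Oveis Gharan \cite{LOG} (see also \cite{JL}). Bounding the dimension of a space of functions by basing its kernel at the point where the diagonal is largest is an argument of Li \cite{Li}. The combination of the coarea formula with the Cauchy--Schwarz inequality is Cheeger's \cite{Che}, and the observation that short curves bound discs is standard in that context (see e.g.\ \cite{Dub}). Weighting length by the inverse injectivity radius comes from \cite{GLN}.

Two steps appear to be new. First, we take the spectral kernel not of $\Delta$ but of $w^{-1}\Delta$, for a weight $w$ which accounts for the thin parts of $S$ and yet at most doubles the total area. After this change it is enough to study the kernel at one point. Second, the only geometric input is a lower bound on the weighted length of level sets, Theorem~\ref{thm:level} below.

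\subsubsection{Discrete analogue}

The plan is easiest to see on a connected graph with $n$ vertices, where bounds of order $k^2/n^2$ are well known (compare \cite{LOG}). Let $\phi_1,\ldots,\phi_k$ be orthonormal eigenvectors for the first $k$ positive eigenvalues of the combinatorial Laplacian. The maximum $M^2$ of $\sum_i\phi_i^2$ is at least $k/n$, and some unit vector $f$ in their span takes the value $M$. Since $f$ has mean zero, there is a simple path along which $f_+=\max\{f,0\}$ goes from $M$ to $0$. Summing over its edges and using Cauchy--Schwarz,
\begin{equation}\label{eq:graph}
  \frac kn\leq M^2\leq\sum_{xy}\big|f_+(x)^2-f_+(y)^2\big|\leq 2\sqrt{\lambda_k}\,.
\end{equation}

\subsection{Level sets}

The middle inequality in \eqref{eq:graph} holds because every level between $0$ and $M$ is crossed by at least one edge. On a surface, the number of edges is replaced by a weighted length. Fix a scale $\delta>0$ and put
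\[
  r(x)=\inj(x)\wedge\delta\,,\qquad I_\delta=\frac{1}{\vol(S)}\int_S\frac{dx}{r(x)^2}\,.
\]
Only $\delta=1$, for which $I_\delta=I(S)$, is needed for Theorem~\ref{thm:eigen}. We write $|dz|$ for arc length.

\begin{theorem}\label{thm:level}
Let $a>0$ and let $f:S\to\mathbb R$ be a smooth function with $|\Delta f|\leq 4a/r^2$ on $S$. Then every regular value $s$ of $f$ with $\min f+a<s<\max f-a$ satisfies
\[
  \int_{\{f=s\}}\frac{|dz|}{r(z)}\geq 1\,.
\]
\end{theorem}

\begin{remark*}
A loop around a collar has weighted length at least $1$, however thin the collar is. A level set can therefore be short only if it consists of small contractible loops around narrow spikes of $f$. The bound on $\Delta f$ limits the height of such spikes to $a$.
\end{remark*}

\subsection*{Organization}
Section~\ref{sec:prelim} lists the textbook facts that we use. Theorems~\ref{thm:level}, \ref{thm:eigen} and \ref{thm:heat} are proved in Sections~\ref{sec:level}, \ref{sec:eigen} and \ref{sec:heat}, respectively.

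\section{Geometric preliminaries}\label{sec:prelim}

All gradients, Laplacians, lengths and areas refer to the hyperbolic metric.

\paragraph{Injectivity radius.}
Write $S=\Gamma\backslash\mathbb H$. If $\tilde x$ is a lift of $x$, then $\inj(x)=\frac12\min_{T\in\Gamma\setminus\{\mathrm{id}\}}d_{\mathbb H}(\tilde x,T\tilde x)$. By the triangle inequality $\inj$ is $1$-Lipschitz, and hence so is $r$. The open ball $B(x,\inj(x))$ is an embedded hyperbolic disc. If $\rho$ denotes the distance to $x$, then $\rho^2$ is smooth on this disc, and in polar coordinates
\begin{equation}\label{eq:barrier}
  \Delta(\rho^2)=2+2\rho\coth\rho\geq4\,.
\end{equation}

\paragraph{Coarea formula.}
Let $f:S\to\mathbb R$ be smooth. By Sard's theorem almost every $s$ is a regular value, and for such $s$ the set $\{f=s\}$ is a finite disjoint union of smooth simple closed curves. For every continuous $h\geq0$ we have (see \cite[Chapter IV]{Cha})
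\begin{equation}\label{eq:coarea}
  \int_S h\,|\nabla f|\,dx=\int_{\mathbb R}\Big(\int_{\{f=s\}}h\,|dz|\Big)\,ds\,.
\end{equation}

\paragraph{Weighted eigenfunctions.}
Let $w\geq1$ be a smooth function on $S$. Then $w^{-1}\Delta$ is the Laplacian of the metric obtained by multiplying the hyperbolic metric tensor by $w$. By the spectral theorem \cite[Chapter I]{Cha}, the space $L^2(w\,dx)$ has an orthonormal basis of smooth real functions $\phi_0,\phi_1,\ldots$, with $\phi_0$ constant, such that
\begin{equation}\label{eq:weighted}
  -\Delta\phi_i=\mu_i\,w\,\phi_i\,,\qquad 0=\mu_0<\mu_1\leq\mu_2\leq\ldots\,.
\end{equation}
The $\mu_i$ are the minimax values of the quotient $\int_S|\nabla u|^2\,dx\big/\int_Su^2w\,dx$. Since $w\geq1$, it follows that $\mu_i\leq\lambda_i$ for all $i$.

\section{Level sets and the inverse injectivity radius}\label{sec:level}

\begin{proof}[Proof of Theorem~\ref{thm:level}]
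Suppose that the integral is smaller than $1$. We first show that every component $\gamma$ of $\{f=s\}$ bounds a closed disc $D_\gamma$ on which $|f-s|\leq a$.

Let $x$ be a point of $\gamma$ where $r$ is largest, and put $R=r(x)$. The length of $\gamma$ is at most $R\int_\gamma|dz|/r<R$. As $\gamma$ is a closed curve through $x$, it lies in the embedded disc $B(x,R/2)$, and by the Jordan curve theorem it bounds a closed disc $D_\gamma\subset B(x,R/2)$. Since $r$ is $1$-Lipschitz, on $D_\gamma$ we have $r\geq R/2$, and hence $|\Delta f|\leq16a/R^2$. By \eqref{eq:barrier}, both functions
\[
  \frac{4a\rho^2}{R^2}\pm(f-s)
\]
are subharmonic on $D_\gamma$. On the boundary $\gamma$ they are at most $a$, because there $f=s$ and $\rho\leq R/2$. The maximum principle gives $|f-s|\leq a$ on $D_\gamma$.

Now let $p$ and $q$ be points where $f$ attains its maximum and its minimum. Since $f(p)>s+a$ and $f(q)<s-a$, neither point lies in any $D_\gamma$. Join them by a smooth path transversal to $\{f=s\}$. The path leaves each $D_\gamma$ as many times as it enters it, so it crosses $\{f=s\}$ an even number of times. But $f-s$ changes sign exactly at these crossings, and has opposite signs at $p$ and $q$. This is a contradiction.
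\end{proof}

\section{Proof of the eigenvalue lower bound}\label{sec:eigen}

Both Theorem~\ref{thm:eigen} and Theorem~\ref{thm:heat} follow from the next inequality.

\begin{proposition}\label{prop:key}
For every $\delta>0$ and every $k\geq1$,
\[
  k\,(1-\delta^2\lambda_k)\leq4\vol(S)\sqrt{I_\delta\,\lambda_k}\,.
\]
\end{proposition}

\begin{proof}
Write $\lambda=\lambda_k$. We may assume that $\delta^2\lambda<1$.

\medskip\noindent\emph{The weight.}
Choose a smooth function $w$ with
\[
  \max\Big\{1,\frac{1}{I_\delta r^2}\Big\}\leq w\leq1+\frac{1}{I_\delta r^2}\,.
\]
This is possible because the two bounds are continuous and the left one is everywhere strictly smaller than the right one. From the definition of $I_\delta$, and from $r\leq\delta$ and $I_\delta\geq\delta^{-2}$, we get
\begin{equation}\label{eq:w}
  \int_Sw\,dx\leq2\vol(S)\,,\qquad w\leq\frac{2\delta^2}{r^2}\,,\qquad\frac1{r^2}\leq I_\delta\,w\,.
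\end{equation}

\medskip\noindent\emph{The test function.}
Let $\phi_1,\ldots,\phi_k$ be as in \eqref{eq:weighted}, so that $0<\mu_i\leq\lambda$ for $1\leq i\leq k$. Let $M$ be the maximum of $(\sum_{i=1}^k\phi_i^2)^{1/2}$ over $S$, attained at $x_0$. By the first inequality in \eqref{eq:w},
\begin{equation}\label{eq:trace}
  k=\int_S\sum_{i=1}^k\phi_i^2\,w\,dx\leq2\vol(S)\,M^2\,.
\end{equation}
Put $c_i=\phi_i(x_0)/M$ and $f=\sum_{i=1}^kc_i\phi_i$. Then $\sum_ic_i^2=1$, and so
\begin{equation}\label{eq:f}
  f(x_0)=M\,,\qquad\int_Sf^2w\,dx=1\,,\qquad\int_S|\nabla f|^2\,dx=\sum_{i=1}^k\mu_ic_i^2\leq\lambda\,.
\end{equation}
Also $\min f\leq0$, because $f$ is orthogonal to the constant $\phi_0$ in $L^2(w\,dx)$. Finally, Cauchy--Schwarz, the maximality of $M$ and the second inequality in \eqref{eq:w} show that everywhere on $S$,
\[
  |\Delta f|=w\,\Big|\sum_{i=1}^k\mu_ic_i\phi_i\Big|\leq w\lambda M\leq\frac{4a}{r^2}\,,\qquad\text{where }a=\frac{\delta^2\lambda M}{2}<\frac M2\,.
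\]

\medskip\noindent\emph{Integration over the levels.}
Theorem~\ref{thm:level} thus applies to almost every $s\in(a,M-a)$. The coarea formula \eqref{eq:coarea} with $h=|f|/r$ gives
\[
  \int_S\frac{|f|}{r}\,|\nabla f|\,dx\geq\int_a^{M-a}s\,ds=\frac{M^2}{2}\,(1-\delta^2\lambda)\,.
\]
On the other hand, by the third inequality in \eqref{eq:w} and by \eqref{eq:f},
\[
  \int_S\frac{|f|}{r}\,|\nabla f|\,dx\leq\Big(\int_S\frac{f^2}{r^2}\,dx\Big)^{1/2}\Big(\int_S|\nabla f|^2\,dx\Big)^{1/2}\leq\sqrt{I_\delta\,\lambda}\,.
\]
Hence $M^2(1-\delta^2\lambda)\leq2\sqrt{I_\delta\lambda}$, and \eqref{eq:trace} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eigen}}

If $\lambda_k\geq1$, then \eqref{eq:allk} is trivial. Otherwise $\lambda_k\leq\sqrt{\lambda_k}$, and Proposition~\ref{prop:key} with $\delta=1$ gives
\[
  k\leq k\lambda_k+4\vol(S)\sqrt{I(S)\lambda_k}\leq\big(k+4\vol(S)\sqrt{I(S)}\big)\sqrt{\lambda_k}\,,
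\]
which is \eqref{eq:allk}. For $k\leq2g-3$ the bracket is at most $(2+16\pi)g\sqrt{I(S)}$, since $\vol(S)\leq4\pi g$ and $I(S)\geq1$. As $(2+16\pi)^2<3000$, we obtain \eqref{eq:main}. \qed

\section{Heat kernel bound}\label{sec:heat}

To control the large eigenvalues as well, we let the scale $\delta$ depend on the eigenvalue.

\begin{proof}[Proof of Theorem~\ref{thm:heat}]
For $\lambda>0$ let $N(\lambda)$ be the number of indices $k\geq1$ with $\lambda_k\leq\lambda$. Take $\delta^2=1/(2\lambda)$. Since $r^{-2}\leq\inj^{-2}+\delta^{-2}$, we have $I_\delta\leq I(S)+2\lambda$. If $N(\lambda)\geq1$, then Proposition~\ref{prop:key} with $k=N(\lambda)$ gives
\[
  \frac{N(\lambda)}{\vol(S)}\leq8\sqrt{(I(S)+2\lambda)\lambda}\leq8\sqrt{I(S)\lambda}+12\lambda\,,
\]
and this is trivially true if $N(\lambda)=0$. The eigenfunction expansion of the heat kernel \cite[Chapter VI]{Cha} shows that $p_t(x,x)-1/\vol(S)$ is nonnegative and has integral $\sum_{k\geq1}e^{-t\lambda_k}$. Writing $e^{-t\lambda_k}=\int_{t\lambda_k}^\infty e^{-u}\,du$, we get
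\[
  \frac{1}{\vol(S)}\sum_{k\geq1}e^{-t\lambda_k}=\int_0^\infty\frac{N(u/t)}{\vol(S)}\,e^{-u}\,du\leq8\sqrt{\frac{I(S)}{t}}+\frac{12}{t}\,,
\]
because $\int_0^\infty\sqrt u\,e^{-u}\,du=\sqrt\pi/2<1$ and $\int_0^\infty u\,e^{-u}\,du=1$.
\end{proof}

\begin{remark*}
Apart from the formula for $\vol(S)$, the curvature entered only through the first paragraph of Section~\ref{sec:prelim}. On any closed connected surface of nonpositive curvature, the formula for $\inj$ in terms of the universal cover holds by the Cartan--Hadamard theorem, and $\Delta(\rho^2)\geq4$ holds by Hessian comparison. So \eqref{eq:allk} and Theorem~\ref{thm:heat} are valid for all such surfaces, with the same constants and with no lower bound on the curvature.
\end{remark*}

\end{document}
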